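\documentclass[11pt]{article}
\usepackage{latexsym}
\usepackage{amsfonts}
\usepackage{amsmath}
\newcommand\blackslug{\hbox{\hskip 1pt \vrule width 4pt height 8pt depth 1.5pt \hskip 1pt}}
\newcommand\bbox{\hfill \quad \blackslug \bigbreak}
\newcommand{\vare}{\varepsilon}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }

\title{Longer steps and higher jumps for concatenated bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that $A,B,C$ are disjoint nonempty sets of vertices in a graph, that each vertex of $A$ is adjacent to at least a
fraction $x$ of $B$, and that each vertex of $B$ is adjacent to at least a fraction $y$ of $C$. Let $\phi(x,y)$ be the largest
fraction of $A$ that some vertex of $C$ is guaranteed to reach by two-edge paths. A conjecture of Chudnovsky, Hompe, Scott,
Seymour and Spirkl implies that $\phi(x,x)$ is a step function, equal to $1/k$ when $1/(k+1)<x\le 1/k$.
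We prove, for every integer $k\ge 1$, that
\begin{itemize}
\item $\phi(x,x)=1/k$ when $1/(k+3/5)\le x\le 1/k$. This is more than three-fifths of the conjectured step, where the
proportion previously known tended to zero with $k$.
\item $\phi(x,x)\ge 1/(k+\sqrt5-2)$ when $x>1/(k+1)$. For every $k\ge 2$ this enlarges the known jump at $1/(k+1)$. For example,
the lower bound for $x>1/3$ rises from $3/7$ to $1/\sqrt5$.
\end{itemize}
The conjecture itself remains open.
\end{abstract}

\section{Introduction}

Graphs here are finite and simple. For a vertex $v$ and a set $X$ of vertices, $N(v)$ is the neighbourhood of $v$, and
$N_X(v)=N(v)\cap X$. The set of vertices of $X$ at distance two from $v$ is written $N^2_X(v)$.

Let $0<x,y\le 1$. Following Chudnovsky, Hompe, Scott, Seymour and Spirkl~\cite{chsss}, call a graph $G$
{\em $(x,y)$-constrained via $(A,B,C)$} if
\begin{itemize}
\item $A,B,C$ are nonempty stable sets that partition $V(G)$, and no edge joins $A$ to $C$;
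\item $|N(a)|\ge x|B|$ for all $a\in A$; and
\item $|N_C(b)|\ge y|C|$ for all $b\in B$.
\end{itemize}
Then $\phi(x,y)$ is the largest $z$ such that every such graph has a vertex $c\in C$ with $|N^2_A(c)|\ge z|A|$.
This function is nondecreasing in both variables, and it is symmetric~\cite[2.3]{chsss}. (Results of~\cite{chsss} are numbered as
in the arXiv version.) A disjoint union of $k$ three-vertex paths shows that $\phi(x,y)\le 1/k$ when $x,y\le 1/k$.
The central open question about $\phi$ is the following~\cite[5.1]{chsss}.

\begin{thm}\label{conj}
{\bf Conjecture: } Let $k\ge 1$ be an integer. If $x+ky>1$ and $kx+y\ge 1$, then $\phi(x,y)\ge 1/k$.
\end{thm}

This would imply that $\phi(x,x)=1/k$ throughout the interval $1/(k+1)<x\le 1/k$. It is easy for $k=1$, and it is proved
in~\cite[4.2]{chsss} for graphs that also satisfy the two degree conditions in the reverse direction. For $\phi$ itself, there are
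results at the two ends of the interval.

\begin{thm}\label{known}
{\rm (\cite{chsss})} Let $k\ge 2$ be an integer.
\begin{itemize}
\item If $x\ge 1/k-1/(13k^3)$ then $\phi(x,x)\ge 1/k$. For $k=2$ it suffices that $x\ge 0.352202$, and for $k=3$ that $x>0.28231$.
\item If $x\ge 1/(k+1)$ and $y>1/(k+1)$, then $\phi(x,y)\ge 1/(k+\frac{k-1}{2k-1})$.
\end{itemize}
\end{thm}

The first statement collects 5.6, 6.6 and 8.3 of that paper. The second is 5.4 there, with $k+1$ in place of $k$, and it shows
that $\phi(x,x)$ is discontinuous at $1/(k+1)$. Hompe~\cite{hompe} studied when $\phi$ is at least $3/4$, $2/5$ or $3/5$.
We know of no later improvement to \ref{known}.

The first statement of \ref{known} covers only about a fraction $1/(13k)$ of the conjectured step. Our first result covers a
fraction that is bounded away from zero.

\begin{thm}\label{step}
Let $k\ge 1$ be an integer, and let $s,t\in[0,1]$ with $16s+9t\le 15$. If $x\ge 1/(k+s)$ and $y\ge 1/(k+t)$, then
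$\phi(x,y)\ge 1/k$.
\end{thm}

Conjecture \ref{conj} predicts this conclusion for all $s,t\in [0,1)$. Together with the symmetry of $\phi$, \ref{step} confirms it
on three-quarters of that square. One extreme case is $s=3/8$ and $t=1$. Another is $s=t=3/5$, which gives:

\begin{thm}\label{diagonal}
If $k\ge 1$ is an integer and $\frac{5}{5k+3}\le x\le \frac1k$, then $\phi(x,x)=1/k$.
\end{thm}

This interval has length $3/(k(5k+3))$, and no such interval can be longer than $1/(k(k+1))$. Thus \ref{diagonal} determines the
length of the step up to a factor of $5/3$. It improves the first statement of \ref{known} for every $k\ge 3$; for
$k=3$ the threshold drops to $5/18=0.2777\ldots$. For $k=2$ the bound in \ref{known} is still the better one.

Our second result concerns the jump, and it improves the second statement of \ref{known} for every $k\ge 2$.

\begin{thm}\label{jump}
Let $k\ge 1$ be an integer, let $0\le s\le 1$, and let $\theta=\sqrt{(1+s)^2+s^2}-(1+s)$. If $x\ge 1/(k+s)$ and $y>1/(k+1)$, then
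$\phi(x,y)\ge 1/(k+\theta)$. In particular, if $x\ge 1/(k+1)$ and $y>1/(k+1)$, then
$$\phi(x,y)\ge \frac{1}{k+\sqrt5-2}.$$
\end{thm}

Here $\sqrt5-2=0.236\ldots$ replaces $\frac{k-1}{2k-1}$, which is at least $1/3$ and tends to $1/2$. The conjectured value is zero.
In the first open case of \ref{conj}, we obtain $\phi(x,x)\ge 1/\sqrt5=0.447\ldots$ for $x>1/3$. The previous bound was
$3/7=0.428\ldots$, and the conjectured one is $1/2$. When $k=1$, \ref{jump} is a case of~\cite[5.7]{chsss}.

We have not been able to prove or disprove \ref{conj}, even on the diagonal. The rest of the paper is arranged as follows.
\begin{itemize}
\item In section 2 we rescale the three sets $A,B,C$, so that all the constraints have right side~$1$.
\item In section 3 we prove \ref{step}, by constructing a fractional cover of $A$ of total weight $k$.
\item In section 4 we prove \ref{jump}, by dividing $B$ into at most $k$ parts and bounding the contribution of each.
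\item In section 5 we comment on the gap that remains.
\end{itemize}

\section{Normal weightings}

If $w$ is a real function on a set of vertices, $w(X)$ denotes its sum over $X$. For a real number $z$, let $z^+=\max(z,0)$.
A {\em normal weighted graph} consists of a graph $G$, a partition $(A,B,C)$ of $V(G)$ into nonempty stable sets with no edge
between $A$ and $C$, and a positive function $w$ on $V(G)$ such that
\begin{itemize}
\item $w(N(a))=1$ for all $a\in A$;
\item $w(N_C(b))\ge 1$ for all $b\in B$; and
\item $w(N^2_A(c))\le 1$ for all $c\in C$.
\end{itemize}
We keep the names $A,B,C,w$ whenever a normal weighted graph is under discussion.

\begin{thm}\label{normal}
Let $0<x,y\le 1$ and $K\ge 1$. Suppose that $w(A)\le K$ in every normal weighted graph with $w(B)\le 1/x$ and $w(C)\le 1/y$. Then
$\phi(x,y)\ge 1/K$.
\end{thm}
\Proof
Let $G$ be $(x,y)$-constrained via $(A,B,C)$. Let $d_1=\min_{a\in A}|N(a)|$ and $d_2=\min_{b\in B}|N_C(b)|$. Deleting edges
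does not enlarge any of the sets $N^2_A(c)$, so we may assume that every vertex of $A$ has degree exactly $d_1$. Now let
$d_3=\max_{c\in C}|N^2_A(c)|$. All of $d_1,d_2,d_3$ are positive.

Give weight $1/d_3$ to each vertex of $A$, weight $1/d_1$ to each vertex of $B$, and weight $1/d_2$ to each vertex of $C$.
The result is a normal weighted graph with $w(B)\le 1/x$ and $w(C)\le 1/y$. Hence $|A|/d_3=w(A)\le K$, and so $d_3\ge |A|/K$.
This proves \ref{normal}.~\bbox

The following double count will be used several times.

\begin{thm}\label{count}
In a normal weighted graph, every nonnegative function $\sigma$ on $C$ satisfies
$$\sum_{a\in A}w(a)\,\sigma(N^2_C(a))\le \sigma(C).$$
\end{thm}
\Proof
The left side equals $\sum_{c\in C}\sigma(c)\,w(N^2_A(c))$, and $w(N^2_A(c))\le 1$ for each $c$. This proves \ref{count}.~\bbox

\section{The length of the step}

By \ref{count}, to show that $w(A)\le k$ it is enough to find $k$ probability distributions on $C$ whose sum gives mass at least one
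to every set $N^2_C(a)$. Each of our distributions will be built around a single vertex of $A$.

Define the {\em excess} of $a\in A$ to be $e(a)=w(N^2_C(a))-1$. This is nonnegative, since $a$ has a neighbour $b$ and
$N_C(b)\subseteq N^2_C(a)$. We first find $k$ vertices with disjoint neighbourhoods and small excess. They are chosen greedily,
much as cluster centres are chosen when rounding linear programmes for facility location~\cite{sta}.

\begin{thm}\label{centres}
Let $k\ge 1$ be an integer and $t\le 1$. In a normal weighted graph, suppose that $w(A)>k$, $w(B)<k+1$ and $w(C)\le k+t$.
Then there exist $a_1,\ldots,a_k\in A$, with pairwise disjoint neighbourhoods, such that $e(a_1)\le\cdots\le e(a_k)<1$ and
$$u+v+v^2-uv<t,$$
where $u=e(a_k)$, and $v=e(a_{k-1})$ if $k\ge 2$, and $v=0$ if $k=1$.
\end{thm}
\Proof
Define $a_1,a_2,\ldots$ and $A_1,A_2,\ldots$ as follows. If $A'=A\setminus(A_1\cup\cdots\cup A_{i-1})$ is nonempty, let $a_i$ be
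a vertex of $A'$ with least excess. Let $A_i$ be the set of vertices of $A'$ that have a neighbour in $N(a_i)$; so $a_i\in A_i$.
The process ends with a partition $A_1,\ldots,A_n$ of $A$. The sets $N(a_i)$ are pairwise disjoint and have weight one, so
$n\le w(B)$, and hence $n\le k$. Write $u_i=e(a_i)$ and $m_i=w(A_i)$. Thus $u_1\le\cdots\le u_n$.
\\
\\
(1) {\em $\sum_{i=1}^n m_iu_i<t$.}
\\
\\
Applying \ref{count} to the restriction of $w$ to $C$ gives $\sum_{a\in A}w(a)(1+e(a))\le w(C)$. Consequently
$\sum_{a\in A}w(a)e(a)\le w(C)-w(A)<t$. Every vertex of $A_i$ has excess at least $u_i$, and (1) follows.
\\
\\
(2) {\em For $1\le i\le n$, $m_i\le 1+u_i$ and $m_iu_i\ge m_i-1$.}
\\
\\
Let $\sigma$ agree with $w$ on $N^2_C(a_i)$ and vanish on the rest of $C$. Each $a\in A_i$ has a neighbour $b\in N(a_i)$, and
$N_C(b)\subseteq N^2_C(a)\cap N^2_C(a_i)$. Hence $\sigma(N^2_C(a))\ge 1$, and \ref{count} gives $m_i\le\sigma(C)=1+u_i$.
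The second inequality is clear if $m_i\le 1$; and if $m_i>1$ then $m_iu_i\ge u_i\ge m_i-1$. This proves (2).
\\
\\
(3) {\em $n=k$ and $u_k<1$.}
\\
\\
If $n\le k-1$, then (2) gives $\sum_i m_iu_i\ge w(A)-n>1$. If $n=k$ and $u_k\ge 1$, then $m_ku_k\ge m_k$, and (2), applied for $i<k$, gives
$\sum_i m_iu_i\ge w(A)-(k-1)>1$. Both conclusions contradict (1). This proves (3).

\bigskip
Since $\sum_i m_i=w(A)>k$, it follows from (1) and (2) that
$$t>w(A)u-\sum_{i<k}m_i(u-u_i)\ge ku-\sum_{i<k}(1+u_i)(u-u_i).$$
If $k=1$ this is the desired inequality. If $k\ge 2$, then for $i\le k-2$ we use the bound
$(1+u_i)(u-u_i)=u-u_i(1-u)-u_i^2\le u$. This yields
$$t>2u-(1+v)(u-v)=u+v+v^2-uv.$$
This proves \ref{centres}.~\bbox

For $X\subseteq B$, let $N_C(X)$ be the union of the sets $N_C(b)\;(b\in X)$. The next lemma is the main tool. It says that, for a vertex $a$
of small excess, there is one distribution on $C$ that does well against all subsets of $N(a)$ at once. The distribution
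favours those vertices of $C$ that are adjacent to most of $N(a)$.

\begin{thm}\label{tilt}
In a normal weighted graph, let $a\in A$ have excess $u$. Let $0<\vare\le\rho$, with $u(1-\rho+\vare)\le\rho$. Then there is a
probability distribution $\sigma$ on $C$ such that, for all $X\subseteq B$,
$$\sigma(N_C(X))\ge 1-\frac{(\rho-w(X\cap N(a)))^+}{\vare}.$$
\end{thm}
\Proof
Let $V=N^2_C(a)$, so $w(V)=1+u$. If $b\in N(a)$, then $N_C(b)$ is a subset of $V$ of weight at least one, and so
\begin{equation}\label{missing}
w(V\setminus N_C(b))\le u\quad\text{for all }b\in N(a).\tag{$*$}
\end{equation}
For $c\in V$ let $m(c)=w(N(a)\setminus N(c))$. Multiplying \eqref{missing} by $w(b)$ and summing over $b\in N(a)$ gives
$\sum_{c\in V}w(c)m(c)\le u$.

Define $\tau(c)=w(c)(\rho-m(c))^+$ for $c\in V$, and $\tau(c)=0$ for $c\in C\setminus V$. By the hypothesis,
$$\tau(C)\ge \rho(1+u)-u\ge \vare u.$$
In particular $\tau(C)>0$: use the second inequality if $u>0$, and the first if $u=0$. Let $\sigma=\tau/\tau(C)$.

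Now let $X\subseteq B$, and let $z=w(X\cap N(a))$. If $z=0$ there is nothing to prove, since $\rho\ge\vare$. Otherwise $X$ contains
a vertex of $N(a)$, and so \eqref{missing} shows that $Y=V\setminus N_C(X)$ has weight at most $u$. Moreover $m(c)\ge z$ for each
$c\in Y$. Therefore
$$1-\sigma(N_C(X))=\sigma(Y)\le \frac{u(\rho-z)^+}{\tau(C)}\le\frac{(\rho-z)^+}{\vare}.$$
This proves \ref{tilt}.~\bbox

The constants in \ref{step} come from the following inequality.

\begin{thm}\label{ineq}
If $0\le u\le 1$ and $v\ge 0$, then
$$\frac{16(1-uv)}{1+u}+9(u+v+v^2-uv)\ge 15.$$
\end{thm}
\Proof
The left side minus the right equals
$$\frac{(3u-1)^2}{1+u}+9v^2-pv,\quad\text{where }\ p=\frac{9u^2+16u-9}{1+u}.$$
We may therefore assume that $p>0$. Since $(4(3u-1)-p)(1+u)=(1-u)(5-3u)\ge 0$, we have $p\le 4(3u-1)$. Hence
$$9v^2-pv\ge -\frac{p^2}{36}\ge-\frac49(3u-1)^2\ge-\frac{(3u-1)^2}{1+u}.$$
This proves \ref{ineq}.~\bbox

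\noindent{\bf Proof of \ref{step}.}\ \
By \ref{normal}, it suffices to show that $w(A)\le k$ in every normal weighted graph with $w(B)\le k+s$ and $w(C)\le k+t$.
Suppose that $w(A)>k$. Since $s\le 15/16<1$, we may choose $a_1,\ldots,a_k$ and $u,v$ as in \ref{centres}.
\\
\\
(1) {\em There exists $\vare$ with $v<\vare<1-s$ and $u(s+\vare)<1-s$.}
\\
\\
From the hypothesis, \ref{centres} and \ref{ineq},
$$16s\le 15-9t<15-9(u+v+v^2-uv)\le\frac{16(1-uv)}{1+u}.$$
This rearranges to $u(s+v)<1-s$. It follows that $v<1-s$, for otherwise $s+v\ge 1$ and then $u(s+v)\ge u\ge v\ge 1-s$.
So any $\vare$ slightly larger than $v$ will do. This proves (1).

\bigskip
For $i<k$ we have $e(a_i)\le v<\vare$, so we may apply \ref{tilt} to $a_i$ with $\rho=\vare$. By (1), we may apply
\ref{tilt} to $a_k$ with $\rho=1-s$. Let $\sigma_1,\ldots,\sigma_k$ be the resulting distributions.
\\
\\
(2) {\em $\sum_{i=1}^k\sigma_i(N^2_C(a))\ge 1$ for every $a\in A$.}
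\\
\\
Let $X=N(a)$, so that $N_C(X)=N^2_C(a)$, and let $z_i=w(X\cap N(a_i))$ for $1\le i\le k$. The sets $N(a_i)$ are disjoint and each has
weight one, so the rest of $B$ has weight at most $s$. Since $w(X)=1$, it follows that $z_1+\cdots+z_k\ge 1-s$.

For $i<k$, \ref{tilt} gives $\sigma_i(N_C(X))\ge\min(1,z_i/\vare)$. Thus we may assume that $z_i<\vare$ for all $i<k$, and then
$$\sum_{i<k}\sigma_i(N_C(X))\ge\frac{1}{\vare}\sum_{i<k}z_i\ge\frac{(1-s-z_k)^+}{\vare}\ge 1-\sigma_k(N_C(X)).$$
This proves (2).

\bigskip
By (2), and by \ref{count} applied to $\sigma_1+\cdots+\sigma_k$, we have $w(A)\le k$, a contradiction. This proves \ref{step}.~\bbox

\section{The height of the jump}

In a normal weighted graph, let $f(b)=w(N_A(b))$ for each $b\in B$. Say that $b,b'\in B$ are {\em linked} if some $c\in C$ is adjacent to both.
In that case $N_A(b)\cup N_A(b')\subseteq N^2_A(c)$, and so this union has weight at most one. Every vertex of $B$ is linked to itself, and
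hence $f(b)\le 1$. For $X\subseteq B$, define
$$g(X)=\sum_{b\in X}w(b)f(b)=\sum_{a\in A}w(a)\,w(N(a)\cap X),\qquad h(X)=w(X)-g(X).$$
Both $g$ and $h$ are nonnegative and additive, and $g(B)=w(A)$.

We will divide $B$ into at most $k$ parts, and show that a part $X$ can have $g(X)$ much larger than one only if $h(X)$ is large.
The last part is handled by the next lemma. Its proof adapts the averaging argument of~\cite[5.7]{chsss} to a set $H$ that may contain only
some of the neighbours of each vertex of $A$.

\begin{thm}\label{last}
In a normal weighted graph, let $H\subseteq B$ with $w(N_C(H))<2$. Then
$$h(H)^2\ge 2g(H)(g(H)-1).$$
\end{thm}
\Proof
We may assume that $g(H)>1$. Since $w(N_C(b))\ge 1$ for each $b\in H$,
$$\sum_{c\in N_C(H)}w(c)\,g(N(c)\cap H)\ge g(H).$$
Hence there exists $c\in C$ such that $X=N(c)\cap H$ satisfies $g(X)\ge g(H)/2$. Let $Y=H\setminus X$. For $a\in A$, let
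$\xi(a)=w(N(a)\cap X)$ and $\eta(a)=w(N(a)\cap Y)$.
\\
\\
(1) {\em $\sum_{a\in A}w(a)\xi(a)\eta(a)\le g(X)-g(X)^2$.}
\\
\\
We have $\eta(a)\le 1-\xi(a)$ for all $a$, and $\sum_a w(a)\xi(a)=g(X)$. The function $\xi$ vanishes outside $N^2_A(c)$, a set of weight at most one.
So the Cauchy--Schwarz inequality gives $\sum_a w(a)\xi(a)^2\ge g(X)^2$. This proves (1).

\bigskip
Every two vertices of $H$ are linked, because their neighbourhoods in $C$ have weight at least one and lie in a set of weight less
than two. Thus, for all $b\in X$ and $b'\in Y$,
$$f(b)+f(b')-w(N_A(b)\cap N_A(b'))\le 1.$$
Multiplying by $w(b)w(b')$ and summing, we obtain
$$g(X)w(Y)+g(Y)w(X)-\sum_{a\in A}w(a)\xi(a)\eta(a)\le w(X)w(Y).$$
Together with (1), this gives
$$h(X)h(Y)=(w(X)-g(X))(w(Y)-g(Y))\ge g(X)g(Y)-g(X)+g(X)^2=g(X)(g(H)-1).$$
Finally, $h(H)^2\ge 4h(X)h(Y)\ge 2g(H)(g(H)-1)$. This proves \ref{last}.~\bbox

As in~\cite[5.3]{chsss}, the hypothesis $y>1/(k+1)$ is used to force vertices of $B$ to be linked. Here we also order $B$ by the
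value of $f$, which allows the earlier parts to be compared with the last one.

\bigskip
\noindent{\bf Proof of \ref{jump}.}\ \
The number $\theta$ satisfies $(s-\theta)^2=2\theta(1+\theta)$, and $0\le\theta\le s^2/(2+2s)\le 1/4$. By \ref{normal}, it suffices to show that
$w(A)\le k+\theta$ in every normal weighted graph with $w(B)\le k+s$ and $w(C)<k+1$. Suppose that $w(A)>k+\theta$. Then
$0\le h(B)=w(B)-w(A)<s-\theta$, and so
\\
\\
(1) {\em $h(B)^2<2\theta(1+\theta)$.}

\bigskip
Define $b_1,b_2,\ldots$ and $B_1,B_2,\ldots$ as follows. If $i\le k-1$ and $B'=B\setminus(B_1\cup\cdots\cup B_{i-1})$ is nonempty, choose
$b_i\in B'$ with $f(b_i)$ maximum, and let $B_i$ be the set of vertices of $B'$ that are linked to $b_i$. Let the process end after $n\le k-1$ steps, and let
$H=B\setminus(B_1\cup\cdots\cup B_n)$.

If $H\ne\emptyset$, then $n=k-1$ and the sets $N_C(b_1),\ldots,N_C(b_n),N_C(H)$ are pairwise disjoint. So $w(N_C(H))\le w(C)-(k-1)<2$.
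Thus \ref{last} applies to $H$, whether or not $H$ is empty.
\\
\\
(2) {\em For $1\le i\le n$, if $g(B_i)>1$ then $g(B_i)-1\le h(B_i)^2$ and $(g(B_i)-1)g(H)\le h(B_i)h(H)$.}
\\
\\
Let $S=N_A(b_i)$ and $z=w(S)=f(b_i)$. Then $z>0$, since $g(B_i)>0$. Let $\lambda=(1-z)/z$.

If $X$ is either $B_i$ or $H$, then $f(b)\le z$ for all $b\in X$, by the choice of $b_i$. Hence $g(X)\le z(g(X)+h(X))$, that is,
$\lambda g(X)\le h(X)$. In particular,
$$\lambda\le h(B_i)\quad\text{and}\quad\lambda g(H)\le h(H).$$
Each $b\in B_i$ is linked to $b_i$, and so $w(N_A(b)\setminus S)\le 1-z$. Also,
$$\sum_{b\in B_i}w(b)\,w(N_A(b)\cap S)\le\sum_{a\in S}w(a)\,w(N(a))=z.$$
Adding, we find that $g(B_i)\le z+(1-z)(g(B_i)+h(B_i))$, that is, $g(B_i)-1\le\lambda h(B_i)$. Both inequalities of (2) now follow from the
two bounds on $\lambda$. This proves (2).

\bigskip
Let $\kappa=g(H)$ and $D=h(H)$, and let $E=\sum_i h(B_i)$ and $\gamma=\sum_i(g(B_i)-1)^+$. Then $h(B)=D+E$. By \ref{last} and (2),
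$$D^2\ge 2\kappa(\kappa-1),\qquad DE\ge\kappa\gamma,\qquad E^2\ge\gamma.$$
Moreover $k+\theta<w(A)=g(B)\le (k-1)+\gamma+\kappa$. So $\delta=1+\theta-\kappa$ satisfies $\delta<\gamma$.

If $\delta\le 0$, then $\kappa\ge 1+\theta$, and so $h(B)^2\ge D^2\ge 2\theta(1+\theta)$. If $\delta>0$, then
$$h(B)^2=D^2+2DE+E^2\ge 2\kappa(\kappa-1)+2\kappa\delta+\delta=2\kappa\theta+\delta=2\theta(1+\theta)+(1-2\theta)\delta.$$
Since $\theta\le 1/4$, both cases contradict (1). This proves \ref{jump}.~\bbox

\section{The remaining gap}

Let $c_k$ be the supremum of all $c\in[0,1]$ such that $\phi(x,x)\ge 1/k$ when $x=1/(k+c)$. On the diagonal, \ref{conj} says that
$c_k=1$ for all $k$. It is known that $c_1=1$, and \ref{known} gives $c_2>0.839$. For large $k$, \ref{known} gives only about $1/(13k)$, while
\ref{diagonal} gives $c_k\ge 3/5$.

One might hope to prove next that $c_k\to 1$. That would settle every case, for the following reason.

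\begin{thm}\label{monotone}
$c_{k+1}\le c_k$ for every integer $k\ge 1$.
\end{thm}
\Proof
It is shown in~\cite[3.1]{chsss} that $\phi(x,y)\le z$ whenever $z/(1-z)=\phi(x/(1-x),y/(1-y))$. Taking $x=y=1/(k+1+c)$, we obtain
$$\phi\left(\tfrac{1}{k+1+c},\tfrac{1}{k+1+c}\right)^{-1}\ge 1+\phi\left(\tfrac{1}{k+c},\tfrac{1}{k+c}\right)^{-1}.$$
So if the left side is at most $k+1$, then $\phi(1/(k+c),1/(k+c))\ge 1/k$. This proves \ref{monotone}.~\bbox

Thus the numbers $c_k$ converge to a limit in $[3/5,1]$, and the diagonal case of \ref{conj} holds if and only if this limit is $1$.
The proof of \ref{step} makes no use of the vertices of $B$ outside $N(a_1)\cup\cdots\cup N(a_k)$, although they may have total weight $s$.
Making use of their neighbours in $C$ seems the natural way to improve the constant.

\end{document}
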